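# Heterotic solitons on closed three-manifolds: classification without torsion and existence with non-constant dilaton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every torsionless Heterotic soliton on a closed three-manifold is flat or hyperbolic, with constant dilaton. This solves a problem of Moroianu, Pino Carmona and Shahbazi. We then show that rigidity fails when the auxiliary connection has torsion: infinitely many closed three-manifolds carry Heterotic solitons that have non-constant dilaton and are not locally homogeneous.

## 1. Introduction

The Heterotic soliton system [MPS1, Definition 3.1] couples a metric $g$, a closed one-form, a three-form $H$ and a metric connection $D$ on $TM$. It depends on a constant $\kappa>0$.

Let $M$ be closed, connected, oriented and three-dimensional. By [MPS1, Remark 3.3 and Lemma 3.4], there are two cases. A soliton may be *trivial*, meaning that both forms vanish and $g$ and $D$ are flat. Otherwise the one-form is $d\phi$, and $*H=h=ce^{\phi}$ with $c\ne0$. The system then reads
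$$\mathrm{Ric}+\nabla^2\phi-\tfrac12h^2g+\kappa\,R^D\circ R^D=0,\tag{1a}$$
$$d_D^*R^D+d\phi\,\lrcorner\, R^D=0,\tag{1b}$$
$$-\Delta\phi+|d\phi|^2-h^2+\kappa|R^D|^2=0.\tag{1c}$$
Here $\Delta=\operatorname{tr}\nabla^2$, $(R^D\circ R^D)(X,Y)=\langle X\lrcorner R^D,Y\lrcorner R^D\rangle$, and forms carry the determinant norm. The operator $d_D^*$ is the formal adjoint of the covariant exterior derivative on $\mathfrak{so}(TM)$-valued forms. The function $\phi$ is the *dilaton*.

### Previous results

Moroianu, Murcia and Shahbazi [MMS] studied the case where $D$ has skew torsion $-H$. They showed that non-trivial strong solitons are hyperbolic manifolds or Heisenberg quotients.

Moroianu, Pino Carmona and Shahbazi [MPS1] obtained the same two geometries for non-zero parallel torsion, and left open the torsionless case $D=\nabla^g$. In [MPS2] they proved that non-trivial torsionless solitons with constant dilaton or harmonic curvature are hyperbolic, and are isolated among torsionless solitons. They call the existence of compact torsionless solitons with non-constant dilaton a major open problem.

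All compact three-dimensional examples in these papers are locally homogeneous and have constant dilaton.

### New results

**Theorem A.** *Every non-trivial Heterotic soliton with $D=\nabla^g$ on a closed three-manifold has constant dilaton and constant sectional curvature, with $\kappa s_g=-24$ and $\kappa h^2=48$.*

**Theorem B.** *For every $\kappa>0$ there are closed oriented hyperbolic three-manifolds $M_j$, with volumes tending to infinity, each carrying a smooth solution $(g_j,\phi_j,D_j)$ of (1a)–(1c) whose dilaton and scalar curvature are non-constant. The $C^2$-distance from $g_j$ to the hyperbolic metric with $\kappa s=-24$ tends to zero.*

To my knowledge, these are the first compact three-dimensional Heterotic solitons with non-constant dilaton, and the first that are not locally homogeneous.

**Conventions and scope.** For non-zero torsion, the computations in [MPS1] evaluate $d_D^*R^D$ as $-\sum_i(D_{e_i}R^D)(e_i,\cdot)$, with $D$ acting also on the form indices. Call the resulting equation (1b′). It differs from the Yang–Mills equation (1b) by a torsion term, so Theorem A holds for both.

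Theorem B concerns (1b). I do not claim it for (1b′), for the supergravity version of (1b) with an extra term in $H$, or for the system of [MMS].

For (1b′), Theorem A completes the classification for parallel torsion. For skew torsion, parallelism need not be assumed.

**Corollary C.** *Let $(g,\phi,D)$ solve (1a), (1b′), (1c) on a closed three-manifold, where $D$ has totally skew torsion, possibly zero. Then $g$ is hyperbolic with $-24\le\kappa s_g<0$, or is a Heisenberg quotient (up to a double cover) with $\kappa s_g=-\frac12$. The value $-24$ occurs exactly when the torsion vanishes.*

Section 2 proves Theorem A and Corollary C. Section 3 shows that a solution with non-constant dilaton exists when a hyperbolic orbifold has a suitable Laplace eigenvalue very near $15+\sqrt{177}$. Sections 4 and 5 construct such orbifolds.

### Notation

Put $S=\mathrm{Ric}-\frac12s_gg$, so that $R^g_{X,Y}Z=S(X\times Y)\times Z$ and $\operatorname{div}S=0$. Define $B$ by $R^D_{X,Y}Z=B(X\times Y)\times Z$. For an endomorphism $T$ write
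$$T_{ij}=\langle Te_i,e_j\rangle,\qquad(\operatorname{curl}T)_{ij}=\epsilon_{ipq}\nabla_pT_{qj}.$$
A symmetric tensor is Codazzi when its curl vanishes. We have $R^D\circ R^D=|B|^2g-\langle B\,\cdot,B\,\cdot\rangle$, and (1b) says that $d_D(e^{-\phi}B)=0$. Rescaling $g$ lets us give $\kappa$ any positive value.

## 2. The torsionless classification

Set $\kappa=1$, $\eta=h^2$, $t=\operatorname{tr}S$ and $N=|S|^2-\eta/2$. At a point, choose an orthonormal eigenbasis of $S$, with eigenvalues $x_1,x_2,x_3$. In Sections 2.1–2.4, $\{i,j,k\}=\{1,2,3\}$ and repeated indices are not summed.

Since $\mathrm{Ric}=S-tg$, equation (1a) shows that $\nabla^2\phi$ is diagonal, with eigenvalues
$$p_k=\tfrac12\eta+x_i+x_j-x_i^2-x_j^2.\tag{2}$$
Equation (1c) then gives
$$|d\phi|^2=2t-3|S|^2+\tfrac52\eta.\tag{3}$$

Equation (1b) says that $e^{-\phi}S$ is Codazzi. The same tensor occurs for gradient Ricci solitons [CMM], and the use of eigenframes of Codazzi tensors follows Derdziński [De].

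Put $w_{ik}=\nabla_iS_{ik}$. The Codazzi equation and $\operatorname{div}S=0$ give
$$\nabla_kS_{ii}=x_i\phi_k+w_{ik},\qquad \nabla_kS_{kk}=-w_{ik}-w_{jk},\qquad t_k=(x_i+x_j)\phi_k.\tag{4}$$

By the contracted Bianchi and Ricci identities, (1b) also says that $\mathrm{Ric}+\nabla^2\phi$ is Codazzi. Hence $Ng-S^2$ is Codazzi by (1a). Together with (4), this gives
$$(x_i-x_k)w_{ik}=N_k-2x_i^2\phi_k.\tag{5}$$
Differentiating the definition of $N$ and using (4) and (5), we find $N_k=4N_k-(2x_i^2+2x_j^2+\eta)\phi_k$. Thus
$$3N_k=(2x_i^2+2x_j^2+\eta)\phi_k,\qquad 3(x_i-x_k)w_{ik}=(\eta+2x_j^2-4x_i^2)\phi_k.\tag{6}$$

### 2.1 An integrability condition

**Lemma 1.** *At every point, $\phi_2\phi_3(x_2-x_3)\big[(t+2x_1)^2-3\eta\big]=0$.*

*Proof.* Let $\sigma_2,\sigma_3$ be the second and third elementary symmetric functions of $S$. Let $\theta=(\operatorname{cof}S)\,d\phi$, so that $\theta_k=x_ix_j\phi_k$. From (4) and (6),
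$$3\,d\sigma_2=2t\,dt+\theta+(\sigma_2-2\eta)\,d\phi.\tag{7}$$
From (4) and (5),
$$(\sigma_3)_k=2t\,x_ix_j\phi_k-(x_i+x_j)N_k.$$
Insert (6) and use the identities
$$(x_i+x_j)^2=x_ix_j+t(x_i+x_j)-\sigma_2,\qquad (x_i+x_j)x_ix_j=t\,x_ix_j-\sigma_3.$$
This gives
$$3\,d\sigma_3=6t\,\theta+(2\sigma_2-2t^2-\eta)\,dt+2(t\sigma_2-\sigma_3)\,d\phi.$$
Eliminating $\theta$ by (7),
$$3\,d\sigma_3=18t\,d\sigma_2+(2\sigma_2-14t^2-\eta)\,dt+(12t\eta-4t\sigma_2-2\sigma_3)\,d\phi.$$
Apply $d$, use $d\eta=2\eta\,d\phi$, and substitute this same formula for $d\sigma_3$. We obtain
$$\begin{aligned}0&=12(dt+t\,d\phi)\wedge d\sigma_2+(11\eta-4\sigma_2+7t^2)\,dt\wedge d\phi\\&=4(dt+t\,d\phi)\wedge\theta+(3\eta-t^2)\,dt\wedge d\phi.\end{aligned}$$
On $(e_2,e_3)$, the forms $dt\wedge\theta$, $d\phi\wedge\theta$ and $dt\wedge d\phi$ equal $\phi_2\phi_3(x_2-x_3)$ times $x_1^2$, $x_1$ and $-1$ respectively. ∎

**Lemma 2.** *Wherever it is non-zero, $\nabla\phi$ is an eigenvector of $S$.*

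*Proof.* By continuity, it suffices to work on open sets where the multiplicities of the eigenvalues are constant. There is nothing to prove where $S$ is scalar.

Suppose that the eigenvalues are distinct and $\phi_2\phi_3\ne0$. By Lemma 1, $t+2x_1=\pm\sqrt3\,h$ locally. Differentiating along $e_k$ and using (4) gives $2w_{1k}=x_k\phi_k$ for $k=2,3$. By (6),
$$3x_2(x_1-x_2)=2(\eta+2x_3^2-4x_1^2),\qquad 3x_3(x_1-x_3)=2(\eta+2x_2^2-4x_1^2).$$
Subtracting and dividing by $x_2-x_3$ gives $t+2x_1=0$. This contradicts $h\neq0$.

Suppose instead that $x_1=x_2\ne x_3$ and $\phi_2\ne0$ on an open set. Then $w_{12}=0$, so (6) gives $\eta+2x_3^2-4x_1^2=0$. In particular $x_1\neq0$. By (4),
$$e_2x_1=x_1\phi_2,\qquad e_2x_3=(x_3-x_1)\phi_2.$$
Differentiating the relation along $e_2$ therefore gives $x_1x_3=0$. So $x_3\equiv0$, whereas $e_2x_3=-x_1\phi_2\ne0$. This is again a contradiction. ∎

### 2.2 The level surfaces

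Assume, for a contradiction, that $\phi$ is not constant.

Regard $D$ as an independent connection on a Euclidean vector bundle. In harmonic coordinates and a local Coulomb gauge, (1a)–(1c) is an analytic system whose principal symbol is triangular with Laplacians on the diagonal. Hence $g$ and $\phi$ are real analytic [Mo]. It follows that $\phi$ has finitely many critical values and that its gradient lines have finite length [Ło].

Where $d\phi\neq0$, take $e_3=\nabla\phi/|\nabla\phi|$ and write $z=x_3$. By (3), (4) and (6), the functions $t$, $N$ and $|d\phi|$ are constant on each component of a regular level set. So is $z$, because $dt=(t-z)d\phi$. Hence so is the unordered pair $\{x_1,x_2\}$.

Fix such a component $\Sigma$, and define $\Psi_r(p)=\exp_p(re_3)$ for $p\in\Sigma$ and $r\in\mathbb R$. Let $J$ be the signed Jacobian of $\Psi_r$. For small $r$, and hence for all $r$ by analyticity:

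- the functions $\phi,t,N,z,J$ along these geodesics depend only on $r$;
- $\nabla\phi=f\,\partial_r$, where $f=\phi'(r)$.

**The functions $\phi(r)$ and $|J(r)|$ are periodic.** If $f(r)\ne0$, then $\Psi_r$ maps $\Sigma$ into a component $\Sigma_r$ of a regular level set. The same construction started from $\Sigma_r$ provides an inverse map. Hence $|J(r)|=\operatorname{Area}\Sigma_r/\operatorname{Area}\Sigma$.

Choose one regular value between each two consecutive critical values. Since gradient lines have finite length, $f$ has infinitely many zeros. Between consecutive zeros, $\phi(r)$ takes one of the chosen values. These level sets have finitely many components, so one component is crossed twice in the same direction. This proves periodicity.

For small $r$, the principal curvatures of $\Sigma_r$ are $\omega_1=p_1/f$ and $\omega_2=p_2/f$. Its Gauss curvature $\omega_1\omega_2-z$ is constant on $\Sigma_r$. By Gauss–Bonnet it equals $K_0/J$, where $K_0$ is the curvature of $\Sigma$.

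Put $V=e^{-\phi}J$, so that $V'/V=\omega_1+\omega_2-f$. The traced Riccati equation gives
$$V''/V=x_1+x_2-p_3+2\omega_1\omega_2-2(p_1+p_2)+f^2.$$
Substituting (2) and (3), we get
$$V''=2K_0e^{-\phi}+z^2V.\tag{8}$$
By analyticity this holds on all of $\mathbb R$.

### 2.3 The contradiction

**Case $K_0\ge0$.** The function $V$ is periodic, after doubling the period if necessary, so it attains a positive maximum. By (8) it is convex where positive. Hence $V$ is constant, $K_0=0$ and $z\equiv0$.

Then $\omega_1\omega_2=0$, so we may assume $\omega_1\equiv0$ on an interval. The Riccati equation $\omega_1'+\omega_1^2=x_2$ gives $x_2=0$. Now (2) gives $0=p_1=\eta/2$, which is impossible.

**Case $K_0<0$.** The surface $\Sigma$ has no tangent line field, so $x_1=x_2=:x$. Thus $J=X^2$, where $X''=xX$. The Gauss equation reads
$$zX^2=X'^2-K_0>0.$$
So $X$ never vanishes and $z>0$ on $\mathbb R$. Take $X>0$ and put
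$$\omega=X'/X,\qquad u=x-z,\qquad G=\eta-2x^2.$$
Since $w_{13}=-u\omega$, equations (2), (4) and (6) yield
$$\omega'=x-\omega^2,\quad f'=\omega f+u(1-x-z),\quad u'=xf-3u\omega,\quad G'=2Gf+4xu\omega,\tag{9}$$
$$3u^2\omega+Gf=0.\tag{10}$$

Evaluate at a minimum of $X$. There $\omega=0$, $x\ge0$ and $p_1=0$. Equations (2) and (3) become
$$G=2(z^2-z-x),\qquad f^2=2z^2-3z-x^2-x.\tag{11}$$
Equation (10) and its derivative become
$$Gf=0,\qquad u\,[\,3ux+G(1-x-z)\,]=0.\tag{12}$$

If $f\neq0$, then $G=0$, so $x\ne0$, and hence $u=0$. Then (11) gives $x=z=2$ and $f^2=-4$, which is absurd. Hence $f=0$.

By (9), $(f,u)$ solves a homogeneous linear system of differential equations. Since $f\not\equiv0$, we must have $u\ne0$ at our point.

Now (11) gives $x^2+x=z(2z-3)$. Therefore $z\ge\frac32$ and $G=x^2-u$. The second equation of (12) becomes
$$u(4x+z-1)=x^2(x+z-1).$$
This forces $u>0$, that is, $x>z$. Then $2z^2-3z>z^2+z$, so $x>z>4$. But now
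$$u(4x+z-1)<4x(x+z-1)<x^2(x+z-1),$$
a contradiction. Hence $\phi$ is constant.

### 2.4 End of the proof of Theorem A

The case of constant dilaton is in [MPS2]; we include the short argument. By (2), every eigenvalue of $S$ solves $x^2-x=\eta/4$. So $S$ is a Codazzi tensor with at most two eigenvalues, which are constant and non-zero.

The tensor $\nabla S$ is totally symmetric and vanishes whenever two of its arguments lie in the same eigenspace. Hence $\nabla S=0$. Two distinct eigenvalues would give a parallel line field, and therefore a zero eigenvalue. So $S=xg$.

Now (1c) gives $3x^2=\eta=4x^2-4x$. Thus $x=4$, $\eta=48$ and $s_g=-24$. ∎

### 2.5 Proof of Corollary C

Write $D_XY=\nabla_XY+a\,X\times Y$ for a function $a$. Then
$$B(X)=SX+a^2X+X\times\nabla a.$$
Equation (1b′) reads $\epsilon_{ipq}\big((D_pB)_{qj}-\phi_pB_{qj}\big)=0$. Its trace involves only the skew part of $B$. Since $D$ and $\nabla$ define the same divergence on vector fields, the trace is
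$$\Delta a-\langle d\phi,da\rangle=0.$$
So $a$ is constant. If $a=0$, apply Theorem A. If $a\ne0$, then [MPS1, Theorem 6.6] says that $g$ is hyperbolic with $-24<\kappa s_g<0$, or of Heisenberg type with $\kappa s_g=-\frac12$. ∎

## 3. A spectral criterion for existence

From now on $\kappa=4$ and $h^2=12e^{2\phi}$. The metric $g_0$ of curvature $-1$, with $\phi=0$ and $D=\nabla$, is then a solution. Let
$$\Lambda_\pm=15\pm\sqrt{177}$$
be the roots of $\lambda^2-30\lambda+48$. Thus $1<\Lambda_-<1.7$ and $28.3<\Lambda_+<28.4$.

Let $O=\Gamma\backslash\mathbb H^3$ be a compact orbifold, where $\Gamma$ may contain reflections. Fields on $O$ are $\Gamma$-invariant fields on $\mathbb H^3$. Let $\mu$ be a constant multiple of the volume measure such that
$$\mu(\text{every unit ball of }O)\ge c_0>0.\tag{13}$$
All integrals and all $H^m$-norms $\|\cdot\|_m$ use $\mu$. In this section, constants depend only on $c_0$ and on the Sobolev order, and not on $\Gamma$.

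**Proposition 3.** *There is $c_*>0$ with the following property. Let $-\Delta f=\lambda f$ on $O$ with $\|f\|_0=1$. Put*
$$\delta=|\lambda-\Lambda_+|,\qquad\tau=\Big|\int f^3\,d\mu\Big|.$$
*Suppose that all other eigenvalues of $-\Delta$, counted with multiplicity, are at distance at least $\gamma\in(0,1]$ from both $\Lambda_\pm$. Suppose also that*
$$0<\delta\le c_*\gamma\tau^2.$$
*Then (1a)–(1c) has a smooth solution on $O$ with non-constant dilaton, non-constant scalar curvature, and $\|g-g_0\|_{C^2}\le C\delta/\tau$.*

### 3.1 Uniform estimates and gauge fixing

Integrating local elliptic estimates on unit balls of $\mathbb H^3$ over their centres in $O$ gives global elliptic estimates with uniform constants.

The embedding $H^2\subset C^0$ is also uniform. To see this, suppose that $n$ elements of $\Gamma$ move a point $q$ by at most $2$. Then $B(q,3)\subset\mathbb H^3$ covers the unit ball about $q$ in $O$ at least $n$ times. By (13), $n\le C\,d\mu/d\mathrm{vol}$. Hence every invariant $w\ge0$ satisfies
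$$\int_{B(p,1)}w\,d\mathrm{vol}\le C\int_Ow\,d\mu,$$
and the local Sobolev inequality applies. In particular, the usual product and composition estimates in $H^4$ are uniform.

Fix the Euclidean bundle $E=(T\mathbb H^3,g_0)$. We look for a metric $g$, a metric connection $A$ on $E$, and a function $\phi$. Any invariant isometry $(T\mathbb H^3,g)\to E$ then turns $A$ into a $g$-metric connection $D$. Write $u=(g-g_0,A-\nabla,\phi)$ and
$$\mathcal F(u)=\int e^{-\phi}\big(s_g+|d\phi|_g^2+4|R^A|_g^2+6e^{2\phi}\big)\,d\mu_g,$$
where $\mu_g$ is the corresponding multiple of the volume measure of $g$.

Varying $g$ with $e^{-\phi}d\mu_g$ fixed gives (1a). Varying $A$ gives (1b). Varying $\phi$ gives the trace of (1a) minus (1c). So our system is $\mathcal E(u)=0$, where $\mathcal E$ is the $L^2(g_0,\mu)$-gradient of $\mathcal F$. Let $\mathcal H=\mathcal E'(0)$.

Infinitesimal diffeomorphisms and gauge transformations act by
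$$\mathcal K_u(Z,\xi)=(\mathcal L_Zg,\ Z\lrcorner R^A+d_A\xi,\ Z\phi).$$
Put $\mathcal K=\mathcal K_0$. Invariance of $\mathcal F$ gives $\mathcal K_u^*\mathcal E(u)=0$, and hence $\mathcal K^*\mathcal H=0$ and $\mathcal H\mathcal K=0$.

Apply the identity $\int\nabla_iZ_j\nabla_jZ_i=\int\big((\operatorname{div}Z)^2+2|Z|^2\big)$ to $Z$ and to $*\xi$. It shows that $\|\zeta\|_1\le C\|\mathcal K\zeta\|_0$ for $\zeta=(Z,\xi)$. So the elliptic operator $\mathcal K^*\mathcal K$ has a uniformly bounded inverse. Define
$$\mathcal N(u)=\mathcal E(u)+\mathcal K\mathcal K^*u,\qquad L=\mathcal N'(0)=\mathcal H+\mathcal K\mathcal K^*.$$

The kernel of the symbol of $\mathcal H$ is the image of the symbol of $\mathcal K$. Indeed, (1c) kills the $\phi$-component, and what remains are the usual Ricci and Yang–Mills symbols. Thus $L$ is elliptic and self-adjoint. Since $\mathcal K^*Lu=\mathcal K^*\mathcal K(\mathcal K^*u)$, we have
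$$\|\mathcal K^*u\|_5+\|\mathcal Hu\|_4\le C\|Lu\|_4.\tag{14}$$

Suppose that $\mathcal N(u)=0$ and $\|u\|_6$ is small. Then $u$ is smooth by elliptic regularity. Also $\mathcal K_u^*\mathcal K(\mathcal K^*u)=0$, and $\mathcal K_u^*\mathcal K\colon H^2\to H^0$ is invertible by perturbation. Hence $\mathcal K^*u=0$ and $\mathcal E(u)=0$. It therefore suffices to find small zeros of $\mathcal N$.

### 3.2 The linearized system

Near $u=0$, the map $B\colon T\mathbb H^3\to E$ is invertible. Use its polar decomposition to identify $(T\mathbb H^3,g)$ with $E$, so that $B$ becomes symmetric. To first order, write
$$B=1+\beta,\qquad S=1+\sigma,\qquad D_X=\nabla^g_X+\alpha(X)\times.$$
The tensors $\alpha,\beta,\sigma,\phi$ depend linearly on $u$ and vanish on the image of $\mathcal K$. Both $\beta$ and $\sigma$ are symmetric, and
$$\beta=\sigma+\operatorname{curl}\alpha,\qquad\operatorname{div}\sigma=0.\tag{15}$$

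Write $\equiv$ for equality up to universal linear expressions in $\mathcal Hu$ and its first two derivatives. The linearization of (1a) is
$$\sigma-(\operatorname{tr}\sigma)g_0+\nabla^2\phi-12\phi g_0+8\big((\operatorname{tr}\beta)g_0-\beta\big)\equiv0.$$
Solving this for $\sigma-8\beta$, and linearizing (1b) and (1c), we get
$$\sigma-8\beta+\nabla^2\phi-(\tfrac12\Delta\phi-6\phi)g_0\equiv0,\tag{16a}$$
$$(\operatorname{curl}\beta)_{ij}+(\operatorname{tr}\alpha)\delta_{ij}-\alpha_{ji}-\epsilon_{ipj}\phi_p\equiv0,\tag{16b}$$
$$\Delta\phi+24\phi-8\operatorname{tr}\beta\equiv0.\tag{16c}$$

**Lemma 4.** *For every $u=(\dot g,\dot A,\phi)$,*
$$\|(\Delta^2+30\Delta+48)\phi\|_0\le C\|Lu\|_4,\qquad \|u\|_6\le C\big(\|Lu\|_4+\|\phi\|_4\big).$$

*Proof.* Put $b=(\Delta\phi+8\phi)/16$. The divergence of (16a) gives $\operatorname{div}\beta\equiv db$. The trace and the skew part of (16b), together with (16c), give
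$$\operatorname{tr}\alpha\equiv0,\qquad \epsilon_{lij}\alpha_{ij}\equiv(d\operatorname{tr}\beta-\operatorname{div}\beta-2d\phi)_l\equiv b_l.\tag{17}$$
Thus $\operatorname{tr}\operatorname{curl}\alpha\equiv\Delta b$. By (15) and (16a),
$$\operatorname{curl}\alpha+7\beta\equiv\nabla^2\phi-(\tfrac12\Delta\phi-6\phi)g_0.\tag{18}$$
The trace of (18) is
$$\Delta b+\tfrac78(\Delta\phi+24\phi)\equiv-\tfrac12\Delta\phi+18\phi.$$
This says $(\Delta^2+30\Delta+48)\phi\equiv0$. With (14), the first estimate follows.

Let $\varrho=\|Lu\|_4+\|\phi\|_4$. By (16b), (17) and (18), both $\operatorname{curl}\beta-\alpha$ and $\operatorname{curl}\alpha+7\beta$ have $L^2$-norm at most $C\varrho$. Since curl is formally self-adjoint,
$$\|\alpha\|_0^2+7\|\beta\|_0^2\le C\varrho\,(\|\alpha\|_0+\|\beta\|_0).$$
Hence $\alpha$, $\beta$ and $\sigma$ have $L^2$-norm at most $C\varrho$.

Write $u=\mathcal K\zeta+u'$, choosing $\zeta$ as follows. Its vector field puts the metric component $\dot g'$ of $u'$ in Bianchi gauge, which is possible because $\nabla^*\nabla+2$ is invertible. Its gauge parameter removes the skew part of the first-order identification with $E$. Then $\dot A'$ equals $\alpha$ plus a linear expression in $\nabla\dot g'$, and
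$$\nabla^*\nabla\dot g'-2\dot g'+2(\operatorname{tr}\dot g')g_0=2\big(\sigma-(\operatorname{tr}\sigma)g_0\big).$$
Koiso's inequality states that $\|\nabla T\|_0^2\ge3\|T\|_0^2$ for trace-free symmetric $T$ in curvature $-1$ [Be, §12.H]. It gives $\|\dot g'\|_1\le C\varrho$, and so $\|u'\|_0\le C\varrho$.

Finally,
$$\|u\|_0^2=\langle\mathcal K^*u,\zeta\rangle+\langle u,u'\rangle,\qquad\|\zeta\|_0\le C(\|u\|_0+\|u'\|_0).$$
With (14), this gives $\|u\|_0\le C\varrho$. The elliptic estimate for $L$ finishes the proof. ∎

### 3.3 The resonant mode and its cubic term

Assume the hypotheses of Proposition 3. Set
$$\psi=\tfrac12(6-\lambda)f,\qquad \phi_f=-\tfrac12(\lambda+10)f,\qquad \dot A_XY=df(Y)X-\langle X,Y\rangle\nabla f,$$
and $u_f=(2\psi g_0,\dot A,\phi_f)$. The connection $\nabla+\varepsilon\dot A$ is the Levi-Civita connection of $e^{2\varepsilon f}g_0$, transported to $E$ by scaling. The conformal change formulas give
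$$\beta=-\nabla^2f-(\lambda f+2\psi)g_0,\qquad\sigma=-\nabla^2\psi-(\lambda+2)\psi g_0,\qquad\alpha(X)=\nabla(f-\psi)\times X.$$

Since $(\operatorname{curl}\nabla^2f)_{ij}=\epsilon_{ipj}f_p$, the left side of (16b) vanishes. The left sides of (16a) and (16c) equal $\lambda^2-30\lambda+48$ times $\frac14fg_0$ and $\frac12f$ respectively. Therefore
$$\|\mathcal Hu_f\|_4\le C\delta.\tag{19}$$

Let $\mathcal F_3$ be the cubic Taylor term of $\mathcal F$ at $0$.

**Lemma 5.** $\mathcal F_3(u_f)=(-10\lambda^3+20\lambda^2+324\lambda-432)\int f^3+O(\delta)$.

*Proof.* By (19), up to an error $O(\delta)$ we may compute along the curve $(e^{2\varepsilon\psi}g_0,\nabla+\varepsilon\dot A,\varepsilon\phi_f)$. After one integration by parts, $\mathcal F$ along this curve is
$$\int e^{8\varepsilon f}\Big(-6+\varepsilon^2\big(128-\tfrac14(\lambda+10)^2\big)|df|^2\Big)+4\int e^{(\lambda+2)\varepsilon f}|B_\varepsilon|^2+6\int e^{(4-2\lambda)\varepsilon f},$$
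where $B_\varepsilon=g_0-\varepsilon(\nabla^2f+\lambda fg_0)+\varepsilon^2df\otimes df$. We have
$$\begin{aligned}|B_\varepsilon|^2={}&3-4\varepsilon\lambda f+\varepsilon^2\big(2|df|^2+\lambda^2f^2+|\nabla^2f|^2\big)\\&-2\varepsilon^3\big(\lambda f|df|^2+\nabla^2f(\nabla f,\nabla f)\big)+O(\varepsilon^4).\end{aligned}$$
Put $I=\int f^3$. Integration by parts and Bochner's formula give
$$\int f|df|^2=\tfrac\lambda2I,\qquad\int\nabla^2f(\nabla f,\nabla f)=\tfrac{\lambda^2}4I,\qquad\int f|\nabla^2f|^2=\big(\tfrac{\lambda^2}4+\lambda\big)I.$$
The $\varepsilon^3$-coefficients of the three terms of $\mathcal F$ are therefore $I$ times
$$-\lambda^3-20\lambda^2+412\lambda-512,\qquad-\lambda^3-8\lambda^2+8\lambda+16,\qquad(4-2\lambda)^3.$$
Adding them proves the lemma. ∎

The polynomial in Lemma 5 is strictly negative on $[28,29]$.

### 3.4 Proof of Proposition 3

Note that $\tau\le\|f\|_{C^0}\le C$, so $\delta/\gamma$ is small when $c_*$ is small.

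Neither of $\Lambda_\pm$ is an eigenvalue of $-\Delta$, so $L$ is injective by Lemma 4. The same lemma gives
$$\|u\|_6\le C\gamma^{-1}\|Lu\|_4+C|\langle\phi,f\rangle|.$$
Consider the spectral subspace of $L$ for the interval $[-c\gamma,c\gamma]$. If $c$ is small, the functional $u\mapsto\langle\phi,f\rangle$ is injective on it. So this subspace has dimension at most one.

Put $v_0=u_f-\mathcal K(\mathcal K^*\mathcal K)^{-1}\mathcal K^*u_f$. Its dilaton component is $\phi_f$, so $\|v_0\|_0\asymp1$. Also $Lv_0=\mathcal Hu_f$. By (19), $L$ has exactly one eigenvalue $m$ in $[-c\gamma,c\gamma]$, and
$$0<|m|\le C\delta.$$
Let $v$ be the projection of $v_0$ to its eigenspace. On $v^\perp$ we have $\|L^{-1}\|_{H^4\to H^6}\le C/\gamma$. Hence $\|v-v_0\|_6\le C\delta/\gamma$.

Differentiating $\langle\mathcal E(u),\mathcal K_u\zeta\rangle=0$ twice at $u=0$ shows that
$$|D^3\mathcal F(0)(w_1,w_2,\mathcal K\zeta)|\le C(\|\mathcal Hw_1\|_0+\|\mathcal Hw_2\|_0)$$
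whenever $w_1,w_2,\zeta$ are bounded in $H^7$. Thus $\mathcal F_3(v_0)=\mathcal F_3(u_f)+O(\delta)$. By Lemma 5, for small $c_*$,
$$|\mathcal F_3(v)|\ge c\tau-C\delta/\gamma\ge c\tau/2.$$

We now make a Lyapunov–Schmidt reduction. The map $\mathcal N\colon H^6\to H^4$ has uniformly bounded derivatives up to order three on a fixed ball. For $|\varepsilon|\le c\gamma$, the contraction principle gives $w(\varepsilon)\perp v$, continuous in $\varepsilon$, such that
$$\mathcal N(\varepsilon v+w)\in\mathbb Rv,\qquad\|w\|_6\le C\varepsilon^2/\gamma.$$
The remaining equation is the vanishing of
$$\varepsilon^{-1}\langle\mathcal N(\varepsilon v+w),v\rangle=m\|v\|_0^2+3\mathcal F_3(v)\,\varepsilon+O(\varepsilon^2/\gamma).\tag{20}$$

Let $\varepsilon_0=C_1\delta/\tau$. Choose first $C_1$ large and then $c_*$ small. Then $\varepsilon_0\le c\gamma$, and the middle term of (20) dominates at $\varepsilon=\pm\varepsilon_0$. So (20) has a zero $\varepsilon$ with $|\varepsilon|<\varepsilon_0$. Since $m\ne0$, this zero is not $0$.

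The resulting $u=\varepsilon v+w$ solves $\mathcal N(u)=0$, and hence (1a)–(1c). It satisfies $\|u\|_6\le C\delta/\tau$, and $\|u/\varepsilon-v_0\|_6$ tends to zero with $c_*$.

Along $v_0$, the first variations of the dilaton and of the scalar curvature are $\phi_f$ and $(4\lambda+12)\psi$. Both are multiples of $f$ with coefficients bounded away from zero. So $\langle\phi,f\rangle\ne0$ and $\langle s_g,f\rangle\ne0$. Since $\int f=0$, neither $\phi$ nor $s_g$ is constant. ∎

## 4. The resonant values are not cuspidal

In the upper half-space, with coordinates $x=x_1+ix_2$ and $y>0$, consider the Coxeter pyramid
$$P_\infty=\{x\in Q,\ |x|^2+y^2\ge1\},\qquad Q=[0,\tfrac12]^2.$$
Our orbifolds will converge to $P_\infty$. We need to know that $\Lambda_\pm$ are not cuspidal eigenvalues of it. Numerical computations for the Picard group place the first cuspidal eigenvalue near $44.85$ [Th]. The proof below does not rely on them.

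**Lemma 6.** *Let $\Lambda\in\{\Lambda_\pm\}$. Let $f$ be a bounded Neumann solution of $-\Delta f=\Lambda f$ on $P_\infty$ whose mean over $Q$ vanishes for every $y\ge1$. Then $f=0$.*

*Proof.* Extend $f$ to $\mathbb H^3$ by reflection, and write $\Lambda=1+k^2$. Then
$$f=\sum_{0\ne n\in\mathbb Z[i]}c(n)\,W(|n|y)\,e^{2\pi i\operatorname{Re}(nx)},\qquad W(s)=sK_{ik}(2\pi s).$$
In particular $f$ decays exponentially in $y$. We may assume that $f$ is odd or even under $x_1\leftrightarrow x_2$.

**Odd case.** We use Barta's method. On $P^+=P_\infty\cap\{x_1>x_2\}$, consider the positive function
$$\Phi=(\cos2\pi x_2-\cos2\pi x_1)\,y\,e^{-2\pi y-3/y}.$$
Direct computation gives
$$-\Delta\Phi/\Phi=12\pi+1+2\pi y+3/y-9/y^2.$$
This is increasing for $1/\sqrt2\le y<\infty$ and exceeds $29$ at $y=1/\sqrt2$.

The normal derivative of $\Phi$ vanishes on the faces $x_2=0$ and $x_1=\frac12$. On the sphere, put $a_\pm=\pi(x_1\pm x_2)$. Using $a\cot a\le1-a^2/3$, the Euclidean outward derivative of $\log\Phi$ satisfies
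$$2\pi y-1-\frac3y-\sum_\pm a_\pm\cot a_\pm\ \ge\ 2\pi y-3-\frac3y+\frac{2\pi^2}3(1-y^2).$$
The right side is concave, and it is positive at $y=1/\sqrt2$ and at $y=1$. So the outward derivative is positive.

Let $w$ be compactly supported and vanish near $x_1=x_2$. Expanding $\int\Phi^2|\nabla(w/\Phi)|^2\ge0$ gives $\int_{P^+}|\nabla w|^2\ge29\int_{P^+}w^2$. By approximation this holds for $f$. Since $\Lambda<29$, we get $f=0$.

**Even case.** Now $f$ is a cusp form for $\mathrm{PGL}_2(\mathbb Z[i])$. The cusp forms of eigenvalue $\Lambda$ form a finite-dimensional space. It is preserved by the commuting Hecke operators
$$T_nf(x,y)=\sum_{(d)\mid(n)}\ \sum_{b\bmod d}f\Big(\frac{ax+b}d,\Big|\frac ad\Big|y\Big),\qquad a=n/d$$
(see [EGM, Th]). Suppose that this space is non-zero, and replace $f$ by a joint eigenform, with eigenvalues $t_n$.

Comparing first Fourier coefficients gives $t_nc(1)=|n|^2c(n)$, so we can take $c(1)=1$. Since $f$ is bounded, $|t_n|$ is at most the number of terms in $T_n$. Hence
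$$|c(n)|\le\sum_{(d)\mid(n)}|d|^{-2}.$$
Let $m_N$ be the sum of these bounds over the ideals of norm $N$. Then
$$m_2=\tfrac32,\qquad m_4=\tfrac74,\qquad m_5=\tfrac{12}5,\qquad m_3=m_6=m_7=0.$$
Also $m_N\le N$. Indeed, $m_N$ is multiplicative, and $m_{p^e}$ is at most $2$ for non-split $p$ and at most $\frac{25}{16}(e+1)$ for split $p$.

Put $U(s)=-sW'(s)$. Differentiating $f(0,y)=f(0,1/y)$ at $y=1$ gives
$$\sum_{(n)}c(n)\,U(|n|)=0.\tag{21}$$
We show that the term $(n)=(1)$ dominates all the others together.

Let a dot denote $s\,d/ds$, and put $q=4\pi^2s^2-\Lambda$, which is positive for $s\geq1$. We have $\ddot W-2\dot W=qW$. Since $W$ decays, $W$ and $U$ are positive on $[1,\infty)$. The ratio $\rho=U/W$ satisfies
$$\dot\rho=\rho^2+2\rho-q,\qquad \dot U/U=2-q/\rho.$$
If a positive function $\bar\rho$ satisfies $\dot{\bar\rho}\le\bar\rho^2+2\bar\rho-q$, then $\rho\le\bar\rho$. Otherwise $\rho-\bar\rho$ would blow up at a finite value of $s$.

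- For $\Lambda_-$, take $\bar\rho=8s$. Then $q/(s\rho)\ge4.5$ for all $s\ge1$.
- For $\Lambda_+$, take $\bar\rho=8s-4$. This is admissible because $24.5s^2-56s+36.3>0$. Then
$$\frac q{s\rho}\ge\frac{39.4s^2-28.4}{8s^2-4s}.$$
The right side is at least $2.75,\ 3.6,\ 4.2,\ 4.5$ for $s\ge1,\ 1.1,\ 1.2,\ 1.3$ respectively.

In both cases, integration gives $U(s)/U(1)\le s^2e^{4.8-4.5s}$ for $s\ge1.3$. Therefore
$$\begin{aligned}\sum_{N\ge2}m_N\frac{U(\sqrt N)}{U(1)}&\le3e^{4.8-4.5\sqrt2}+7e^{-4.2}+12e^{4.8-4.5\sqrt5}+2\int_{\sqrt7}^\infty s^5e^{4.8-4.5s}\,ds\\&<0.63+0.11+0.07+0.09<1.\end{aligned}$$
Here the integral is bounded by the value of its integrand at $\sqrt7$ divided by $4.5-5/\sqrt7$. This contradicts (21). ∎

## 5. Resonant Coxeter prisms

Eigenvalues accumulate in $[1,\infty)$ when compact hyperbolic three-manifolds degenerate to cusped ones [CD]. We need a quantitative version of this for one explicit family.

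### 5.1 The family

Use cylindrical coordinates, in which $g_0=dr^2+\sinh^2r\,d\vartheta^2+\cosh^2r\,dz^2$. Fix a large $R_*$. For $R\ge R_*$, define small positive numbers $\omega,\ell$ by
$$\cosh R\sin\omega=\sinh R\sinh\ell=\tfrac12,$$
and put
$$P_R=\{0\le\vartheta\le\omega,\quad 0\le z\le\ell,\quad \tanh r\cos\vartheta\le\tanh R\cosh z\}.$$
This polyhedron is compact, since $\tanh R\cosh\ell<\cos\omega$.

In the hyperboloid model, the fifth face has unit normal $(\sinh R,0,\cosh R,0)$. The faces $\vartheta=\omega$ and $z=\ell$ have unit normals $(0,0,-\sin\omega,\cos\omega)$ and $(\sinh\ell,\cosh\ell,0,0)$. So both meet the fifth face at angle $\pi/3$. The angle along the axis is $\omega$, and all other dihedral angles are $\pi/2$.

Call $R$ a *Coxeter value* if $\omega=\pi/n$ for an integer $n$. Then $P_R$ is a reflection orbifold, and its spectrum is the Neumann spectrum. Consecutive Coxeter values differ by $O(e^{-R})$.

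Use the coordinates
$$x=\Big(\frac{\vartheta}{2\omega},\frac z{2\ell}\Big)\in Q,\qquad y=e^{R-r}.$$
Both $\omega e^R$ and $\ell e^R$ are analytic in $e^{-2R}$ and tend to $1$. The fifth face is a graph $y=y_R(x)\le1$. It is smooth in $(x,e^{-2R})$ up to $e^{-2R}=0$, where it becomes $y=\sqrt{1-|x|^2}$. This has three consequences.

1. On bounded ranges of $y$, the polyhedra $P_R$ and their metrics converge smoothly to $P_\infty$.

2. For $|R-R'|\le1$, the polyhedra $P_R$ and $P_{R'}$ are $(1+C|R-R'|)$-bi-Lipschitz. To see this, keep $x$ fixed and stretch $r$ affinely between $R-2$ and the fifth face. By min–max, the non-zero Neumann eigenvalues satisfy
$$|\log\lambda_i(R)-\log\lambda_i(R')|\le C|R-R'|.\tag{22}$$

3. The measure $\mu=\mathrm{vol}/(\omega\ell)$ satisfies (13) uniformly. Indeed, for $r\le R$ its radial density is $\sinh r\cosh r$, and the slices $r=\text{const}$ have diameter less than $3/4$. Near the fifth face, use the convergence to $P_\infty$.

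### 5.2 Eigenfunctions

For $k>0$, let $F_k$ be the regular solution of
$$F''+2\coth(2r)F'+(1+k^2)F=0,\qquad F(0)=1.$$
The function $w=\sqrt{\sinh2r}\,F_k$ solves $w''+(k^2+\sinh^{-2}2r)w=0$. Hence, locally uniformly in $k$,
$$F_k(r)=e^{-r}\big(a_k\cos(kr+b_k)+O(e^{-r})\big),\tag{23}$$
where $a_k>0$ and $b_k$ are continuous. Write $\Lambda_\pm=1+k_\pm^2$, so that $0<k_-<k_+$.

**Lemma 7.** *For every $k>0$, $\int_0^\infty F_k^3\sinh r\cosh r\,dr\ne0$.*

*Proof.* This is a special case of the classical triple product formula for spherical functions; we give a direct proof. Put $\nu=ik/2$. Then $F_k(r)$ is the value at distance $2r$ of the spherical function $\varphi$ on $\mathbb H^2$ obtained by averaging $y^{1/2+\nu}$ over rotations about $i$. Up to a positive factor, our integral is
$$\int_{\mathbb H^2}\varphi^3=\iint\varphi^2\,y^{-3/2+\nu}\,dx\,dy,$$
which converges absolutely.

By the Poisson integral formula, $\varphi(\cdot,y)$ is a constant times the convolution of $(y/(x^2+y^2))^{1/2+\nu}$ with $(1+x^2)^{-1/2+\nu}$. Its Fourier transform in $x$ is therefore a non-zero constant times $\sqrt y\,K_\nu(|\xi|y)K_\nu(|\xi|)$.

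By Plancherel and the substitution $t=|\xi|y$, the integral is a non-zero multiple of
$$\Big|\int_0^\infty K_\nu(t)^2\,t^{s-1}dt\Big|^2,\qquad s=\tfrac12+\nu.$$
By [GR, 6.576.4], the inner integral equals $2^{s-3}\Gamma(\frac s2)^2\Gamma(\frac s2+\nu)\Gamma(\frac s2-\nu)/\Gamma(s)$, which is non-zero. ∎

**Lemma 8.** *There are $\theta_\pm\in\mathbb R/\pi\mathbb Z$ with the following property. Let $R_j\to\infty$, and let $f_j$ be real Neumann eigenfunctions on $P_{R_j}$ with eigenvalues $1+k_j^2$, where $k_j\to k_\pm$. Then:*

*(a) $k_jR_j\to\theta_\pm$ modulo $\pi$.*

*(b) After rescaling, $|f_j-F_{k_j}|\le Ce^{-R_j}$ on $P_{R_j}$ for large $j$.*

*(c) If $f_j'\perp f_j$ is a second such sequence, with $k_j'$ having the same limit, then $\liminf R_j|k_j-k'_j|>0$.*

*Proof.* Normalize $f_j$ to have unit $L^2(\mathrm{vol})$-norm on $\{y\le9\}$. Local estimates for the Neumann problem bound $f_j$ in $L^\infty\cap H^1$ on $\{y\le8\}$. After reflection in the sides of $Q$, they also bound it in $C^2$ on the slice $y=7$.

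For $y\ge1$, expand $f_j$ in a cosine series in $x$. The constant mode is $c_jF_{k_j}(r)$, and (23) gives $|c_j|\le Ce^{R_j}$. Every other mode $w$ is regular at $r=0$ and solves
$$w''+2\coth(2r)w'=\Big(\frac{\pi^2n_1^2}{\omega^2\sinh^2r}+\frac{\pi^2n_2^2}{\ell^2\cosh^2r}-1-k_j^2\Big)w.$$
The bracket is at least $y^2-29$, which is positive for $y\ge7$. So $|w|$ is non-decreasing in $r$ there. Hence $f_j-c_jF_{k_j}$ is uniformly bounded in $H^2(Q)$ on all slices with $y\ge7$. It is therefore uniformly bounded on all of $P_{R_j}$.

Thus every subsequence has a further subsequence converging locally to a non-zero Neumann solution on $P_\infty$, with eigenvalue $\Lambda_\pm$ and bounded non-constant part. That part decays exponentially, by its Bessel expansion. By Lemma 6, the constant mode of the limit is non-zero.

Apply Green's formula on $\{y\le Y\}$ to any two such solutions and let $Y\to\infty$. It shows that their constant modes have zero Wronskian. So all these modes are multiples of a single function $y\cos(k_\pm\log y-\theta'_\pm)$.

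On the other hand, by (23) the constant mode of $f_j$ is
$$c_je^{-R_j}\,y\,\big(a_{k_j}\cos(k_jR_j+b_{k_j}-k_j\log y)+o(1)\big).$$
Comparing the two gives (a), with $\theta_\pm=\theta_\pm'-b_{k_\pm}$. It also gives $|c_j|\asymp e^{R_j}$, and dividing by $c_j$ proves (b).

For (c), suppose that $R_j(k_j-k_j')\to0$ along a subsequence. Normalize both sequences as in (b). Since $\mu(P_R)\le Ce^{2R}$, the errors in (b) are bounded in $L^2(\mu)$. Then (23) gives
$$\int f_jf_j'\,d\mu=\big(\tfrac18a_{k_\pm}^2+o(1)\big)R_j.$$
This contradicts orthogonality. ∎

### 5.3 Proof of Theorem B

**Step 1: first crossings.** Use radial test functions $w(r)/\sqrt{\sinh 2r}$, with $w$ supported in $[1,R]$. Min–max gives
$$\lambda_i(R)\le1+\frac{\pi^2(i+1)^2}{(R-1)^2}.$$
For large $i$ we have $\lambda_i(R_*)>\Lambda_+$. So there is a first $R_i>R_*$ with $\lambda_i(R_i)=\Lambda_+$, and
$$R_i\le\pi i/k_++C.\tag{24}$$
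The sequence $R_i$ is non-decreasing, and it tends to infinity by (22). By Lemma 8(a),
$$k_+(R_{i+1}-R_i)=\pi n_i+o(1)$$
for some integers $n_i\ge0$.

We claim that $n_i\ge1$ for large $i$. Otherwise $R_{i+1}-R_i\to0$ along a subsequence. By (22), $\lambda_i(R)\to\Lambda_+$ uniformly on $[R_i,R_{i+1}]$. By Lemma 8(a), the continuous function $R\sqrt{\lambda_i(R)-1}$ stays within $o(1)$ of $\theta_++\pi\mathbb Z$ on this interval. So it varies by $o(1)$ there. Hence
$$R_{i+1}\big|\lambda_i(R_{i+1})-\Lambda_+\big|\to0.$$
Since $\lambda_{i+1}(R_{i+1})=\Lambda_+$, this contradicts Lemma 8(c).

**Step 2: avoiding $\Lambda_-$.** By the claim and (24), $n_i=1$ infinitely often. Along these indices,
$$k_-(R_{i+1}-R_i)\to\pi k_-/k_+\in(0,\pi).$$
So at least one of $k_-R_i$ and $k_-R_{i+1}$ stays a fixed distance from $\theta_-+\pi\mathbb Z$. We obtain an infinite set of indices $i$ along which $k_-R_i$ is bounded away from $\theta_-+\pi\mathbb Z$.

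**Step 3: the hypotheses of Proposition 3.** For such an index $i$, let $R$ be the largest Coxeter value strictly below $R_i$, and put $\lambda=\lambda_i(R)$. Since $R_i$ is the first crossing, (22) gives
$$0<\delta=\lambda-\Lambda_+\le Ce^{-R}.$$
By Lemma 8(c), all other eigenvalues are at distance at least $c/R$ from $\Lambda_+$ when $i$ is large. By Lemma 8(a) and Step 2, all eigenvalues are at distance at least $c/R$ from $\Lambda_-$. So we may take $\gamma=c/R$.

Normalize the eigenfunction of $\lambda$ as in Lemma 8(b). Its squared $L^2(\mu)$-norm is comparable to $R$. Its difference from $F_{\sqrt{\lambda-1}}$ has $L^3(\mu)$-norm $O(e^{-R/3})$. So the integral of its cube tends to the non-zero number in Lemma 7, with $k=k_+$. After normalizing in $L^2(\mu)$, we get $\tau\asymp R^{-3/2}$.

Thus $\gamma\tau^2\asymp R^{-4}$, whereas $0<\delta\le Ce^{-R}$. Proposition 3 therefore applies to infinitely many of the orbifolds $P_R$. It gives solutions with non-constant dilaton and non-constant scalar curvature, and
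$$\|g-g_0\|_{C^2}\le CR^{3/2}e^{-R}.$$

**Step 4: passing to manifolds.** By Selberg's lemma, the reflection group of $P_R$ has a torsion-free, orientation-preserving subgroup of finite index. The invariant solution on $\mathbb H^3$ descends to the quotient by this subgroup, which is a closed oriented manifold.

If $\omega=\pi/n$, the reflection group contains a dihedral group of order $2n$, so the index is at least $2n$. Since $\mathrm{vol}(P_R)$ is bounded below, the volumes of these manifolds tend to infinity. Rescaling gives the result for every $\kappa>0$. ∎

## References

[Be] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[CD] I. Chavel and J. Dodziuk, The spectrum of degenerating hyperbolic 3-manifolds, *J. Differential Geom.* 39 (1994).

[CMM] G. Catino, C. Mantegazza and L. Mazzieri, A note on Codazzi tensors, *Math. Ann.* 362 (2015).

[De] A. Derdziński, Classification of certain compact Riemannian manifolds with harmonic curvature and non-parallel Ricci tensor, *Math. Z.* 172 (1980).

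[EGM] J. Elstrodt, F. Grunewald and J. Mennicke, *Groups Acting on Hyperbolic Space*, Springer, 1998.

[GR] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, Academic Press.

[Ło] S. Łojasiewicz, Sur les trajectoires du gradient d'une fonction analytique, *Seminari di Geometria 1982–1983*, Bologna, 1984.

[MMS] A. Moroianu, Á. Murcia and C. S. Shahbazi, The Heterotic-Ricci flow and its three-dimensional solitons, *J. Geom. Anal.* 34 (2024), 122.

[Mo] C. B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I, *Amer. J. Math.* 80 (1958).

[MPS1] A. Moroianu, M. Pino Carmona and C. S. Shahbazi, Three-dimensional compact Heterotic solitons with parallel torsion, arXiv:2601.10270.

[MPS2] A. Moroianu, M. Pino Carmona and C. S. Shahbazi, Torsionless three-dimensional Heterotic solitons with harmonic curvature are rigid, arXiv:2603.03272.

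[Th] H. Then, Arithmetic quantum chaos of Maass waveforms, in *Frontiers in Number Theory, Physics, and Geometry I*, Springer, 2006.
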